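\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:consistent}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Approach to Sparse Hypergraphs: Hypergraph Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Towsner proved that hypergraph removal holds inside every ambient hypergraph which consistently counts copies of small hypergraphs. We give a short, self-contained proof under a weaker hypothesis. It needs the Cauchy--Schwarz inequality and the martingale convergence theorem, but no regularity lemma, dense model or uniformity norm, and it does not assume the dense removal lemma.
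\end{abstract}

\section{Introduction}

Removal lemmas for sparse hypergraphs have been approached in two ways: by transferring the dense lemma to the sparse setting, and by studying a limit object directly. In this paper we carry one idea from the first approach, densification, over to the second, where it allows most of the machinery of both to be dropped.

\subsection{Removal in a Sparse Hypergraph}

The hypergraph removal lemma says that a hypergraph with few copies of a fixed hypergraph $K$ has a small set of edges meeting all of those copies. The case of a triangle is due to Ruzsa and Szemer\'edi \cite{RSz}, and the general case to Gowers \cite{Gowers} and to Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS}.

In a sparse version, ``few'' and ``small'' are measured against an ambient hypergraph $\Gamma$. Such results are known for random $\Gamma$ \cite{CG} and under several pseudorandomness hypotheses \cite{KRSS,TaoGauss,CFZgraphs,CFZ}; see \cite{Conlon} for a recent survey. Our subject is the main theorem of Towsner \cite{Towsner}. Its hypothesis, that $\Gamma$ \emph{consistently counts copies} (is \emph{ccc}), is recalled in Section \ref{sec:pseudo}.

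\begin{theorem}[Towsner]\label{thm:main}
Let $K$ be a $k$-uniform hypergraph and let $\epsilon>0$. There are $\delta,\zeta>0$ with the following property. If the $k$-uniform hypergraph $\Gamma$ is $(\zeta,|K|2^{2k})$-ccc and $A\subseteq\Gamma$ satisfies $\hom(K,A)<\delta\hom(K,\Gamma)$, then $\hom(K,A\setminus L)=0$ for some $L\subseteq A$ with $|L|\le\epsilon|\Gamma|$.
\end{theorem}

\subsection{The Approach Taken Here}

We use only one consequence of ccc. Let $F$ be a sub-hypergraph of the $2$-blow-up of $K$, choose a copy of $F$ in $\Gamma$ uniformly at random, and forget some of its vertices. What remains should be an almost uniform copy of the corresponding induced sub-hypergraph. When this holds with error $\eta$, we call $\Gamma$ \emph{$\eta$-consistent} (Definition \ref{def:consistent}).

\begin{theorem}\label{thm:consistent}
Let $K$ be a $k$-uniform hypergraph and let $\epsilon>0$. There is an $\eta>0$ with the following property. If $\Gamma$ is $\eta$-consistent and $A\subseteq\Gamma$ satisfies $\hom(K,A)<\eta\hom(K,\Gamma)$, then $\hom(K,A\setminus L)=0$ for some $L\subseteq A$ with $|L|\le\epsilon|\Gamma|$.
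\end{theorem}

This gives Theorem \ref{thm:main}, even with $|K|2^k$ in place of $|K|2^{2k}$. By Lemma \ref{lem:random} it also gives removal in sparse random hypergraphs, and in complete ones.

The proof takes place in an ultraproduct and has two halves. One half shows that removal holds in any probability space with a certain conditional independence property, called regularity. The other half verifies regularity by deleting the edges of $K$ one at a time, until at most one is left and Fubini's theorem applies. Each deletion rests on the fact that an edge cannot be detected by a product of functions none of which sees all of its vertices.

\subsection{Outline and Comparison to \textit{A Relative Szemer\'edi Theorem} \cite{CFZ}}

The simplest earlier proof of a result of this kind that we know is that of Conlon, Fox and Zhao \cite{CFZ}. It assumes a linear forms condition, which prescribes the densities of small hypergraphs in $\Gamma$; the ccc condition only compares measures with one another. Their proof builds a dense model by a sparse weak regularity lemma and proves a counting lemma for that model. It then quotes Tao's strengthening of the dense removal lemma \cite{TaoVariant}, in which the removed sets have bounded complexity. We need none of these three ingredients, and quote only textbook measure theory.

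Sections \ref{sec:notation}--\ref{sec:algebras} contain definitions. Section \ref{sec:removal} derives removal from regularity. The result there is a form of Tao's infinitary removal lemma \cite{TaoCorr}, variants of which appear in \cite{Austin,Towsner}. Approximating by finite partitions and passing to level sets comes from those proofs, and discarding the points which are not density points comes from Elek and Szegedy \cite{ES}. Our simplification is to apply these ideas to one $\sigma$-algebra at a time and to discard only null sets. A single induction then suffices, with no error terms. A finitary induction which also removes one maximal set of coordinates at a time appears in Lim's recent short proof of Szemer\'edi's theorem \cite{Lim}. That argument concerns product measures and proves a regularity lemma along the way.

Section \ref{sec:pseudo} checks that ccc hypergraphs and random hypergraphs are consistent, and Section \ref{sec:ultra} constructs the limit space. The plan of reducing Theorem \ref{thm:main} to the regularity of a limit measure is Towsner's.

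Section \ref{sec:deleting} proves regularity, replacing the theory of uniformity seminorms in \cite[Sections 8--9]{Towsner}. Lemma \ref{lem:densify} is the densification step of Conlon, Fox and Zhao \cite{CFZgraphs,CFZ}. Lemma \ref{lem:invisible} plays the part of their strong linear forms estimate, and uses the same doubling of vertices, which is familiar from \cite{Gowers}. Since all our averages are taken with respect to probability measures, every function stays bounded and nothing has to be truncated.

\section{Notation}\label{sec:notation}

Hypergraphs are finite and $k$-uniform, with $k\ge1$. We identify a hypergraph with its set of edges, but it also has a vertex set, which may include isolated vertices. We write $F[W]$ for the sub-hypergraph induced on $W$, and $F-e$ for the result of deleting the edge $e$ and keeping every vertex. The ambient hypergraph $\Gamma$ and its sub-hypergraph $A$ both have vertex set $G$.

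An element of $G^U$ is written $x_U$, and its restriction to $W\subseteq U$ is $x_W$. If $F$ has vertex set $U$, then $\Hom(F,\Gamma)$ is the set of $x_U$ which send every edge of $F$ onto an edge of $\Gamma$, and $\hom(F,\Gamma)$ is its size.

We fix $K$, with vertex set $V$ and $m$ edges. Both theorems are vacuous when $m=0$, so we assume $m\ge1$. The family of all subsets of edges of $K$ is denoted by $\K$.

\section{Patterns and Their Measures}\label{sec:patterns}

When $\Hom(F,\Gamma)$ is non-empty, let $\mu_F$ be the uniform probability measure on it, regarded as a measure on $G^U$.

Give each $v\in V$ a new \emph{twin} $\bar v$, and regard $v$ as the twin of $\bar v$. The \emph{$2$-blow-up} of $K$ has vertex set $V\cup\bar V$, and its edges are obtained from those of $K$ by replacing any number of vertices by their twins. A \emph{pattern} is a sub-hypergraph of the $2$-blow-up, on any subset of its vertices. Every pattern has a homomorphism to $K$, so if $\hom(K,\Gamma)>0$ then $\mu_F$ is defined for all patterns $F$.

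\begin{definition}\label{def:consistent}
$\Gamma$ is \emph{$\eta$-consistent} if $\hom(K,\Gamma)>0$ and, for every pattern $F$, every set $W$ of its vertices and every $f:G^W\to[-1,1]$,
\[\left|\int f(x_W)\,d\mu_F-\int f\,d\mu_{F[W]}\right|\le\eta.\]
\end{definition}

\section{$\sigma$-Algebras}\label{sec:algebras}

In this section and the next, $(\Omega,\mu)$ is any probability space equipped with $\sigma$-algebras $\B_I$ of measurable sets, for $I\in\K$. We assume that $\B_\emptyset=\{\emptyset,\Omega\}$ and that $\B_I\subseteq\B_J$ when $I\subseteq J$. One should think of $\B_I$ as the events depending only on $x_I$. No $\sigma$-algebra is completed.

For $\mathcal{I}\subseteq\K$, let $\B_{\mathcal I}$ be the $\sigma$-algebra generated by the $\B_I$ with $I\in\mathcal I$. For non-empty $J\in\K$, put
\[{<}J=\{I\mid I\subsetneq J\},\qquad J^-=\{I\in\K\mid J\not\subseteq I\}.\]
We write $\mu(B\mid\C)$ for the conditional expectation $\E(\chi_B\mid\C)$.

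\begin{definition}
$\mu$ \emph{has regularity} if $\mu(P\mid\B_{J^-})=\mu(P\mid\B_{<J})$ almost everywhere, for every non-empty $J\in\K$ and every $P\in\B_J$.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose that $\mu$ has regularity and that $\B_{<J}\subseteq\C'\subseteq\C\subseteq\B_{J^-}$ are $\sigma$-algebras. If $B\in\C'\vee\B_J$, then $\mu(B\mid\C)$ has a $\C'$-measurable version.
\end{lemma}
\begin{proof}
If $B=C\cap P$ with $C\in\C'$ and $P\in\B_J$, then regularity and the tower property give $\mu(B\mid\C)=\chi_C\,\mu(P\mid\B_{<J})$. The general case follows by the $\pi$--$\lambda$ theorem.
\end{proof}

\section{Removal of Null Sets}\label{sec:removal}

Call a subset of $\Omega$ \emph{removable} if it is contained in $\bigcup_{e\in K}N_e$ for some null sets $N_e\in\B_e$. A countable union of removable sets is removable.

\begin{theorem}\label{thm:null}
Suppose that $\mu$ has regularity and that $A_e\in\B_e$ for each $e\in K$. If $\bigcap_eA_e$ is null, then it is removable.
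\end{theorem}
\begin{proof}
For a non-empty downward closed family $\D\subseteq\K$, write $\D|e=\{I\in\D\mid I\subseteq e\}$. By induction on $|\D|$, we prove the theorem for all choices of sets $A_e\in\B_{\D|e}$. The case $\D=\K$ is the full statement. If $\D=\{\emptyset\}$, then $\bigcap_eA_e$ is either $\emptyset$ or $\Omega$, and it is null, so it is empty.

Otherwise let $J$ be a maximal member of $\D$, and put
\[\D'=\D\setminus\{J\},\qquad \C=\B_{\D'},\qquad \C_e=\B_{\D'|e},\qquad K_J=\{e\in K\mid J\subseteq e\}.\]
Note that $K_J$ is non-empty. If $e\notin K_J$, then $A_e\in\C_e$. If $e\in K_J$, then $A_e\in\C_e\vee\B_J$ and $\B_{<J}\subseteq\C_e\subseteq\C\subseteq\B_{J^-}$, the last inclusion by the maximality of $J$.

A set in a generated $\sigma$-algebra involves only countably many generators. So there are finite partitions $\mathcal P_1,\mathcal P_2,\ldots$ of $\Omega$ into members of $\B_J$, each refining the one before, such that every $A_e$ lies in $\C\vee\sigma(\bigcup_j\mathcal P_j)$. For each cell $P$ of one of these partitions, define
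\[
A_e^P=\begin{cases}
\bigl\{x\bigm|\mu(P\setminus A_e\mid\C)(x)<\tfrac1m\,\mu(P\mid\C)(x)\bigr\}&\text{if }e\in K_J,\\
A_e&\text{if }e\notin K_J.
\end{cases}
\]
Here we use the $\C_e$-measurable versions given by Lemma \ref{lem:local}, so that $A^P_e\in\C_e$ for every $e$. Let $Z^P=\bigcap_eA_e^P$, which belongs to $\C$.

\begin{claim}
Each $Z^P$ is null, and hence removable by the inductive hypothesis for $\D'$.
\end{claim}
\begin{proof}
Suppose $\mu(Z^P)>0$. Integrating the inequality which defines $A_e^P$ over $Z^P$ gives
\[\mu\bigl((Z^P\cap P)\setminus A_e\bigr)<\tfrac1m\,\mu(Z^P\cap P)\qquad(e\in K_J).\]
Summing over $e\in K_J$, we see that $Z^P\cap P\cap\bigcap_{e\in K_J}A_e$ has positive measure. Since $Z^P\subseteq A_e$ for $e\notin K_J$, this set is contained in the null set $\bigcap_{e\in K}A_e$, a contradiction.
\end{proof}

Let $P_j(x)$ be the cell of $\mathcal P_j$ containing $x$. For $e\in K_J$, let $N_e$ be the set of $x\in A_e$ such that $x\notin A_e^{P_j(x)}$ for infinitely many $j$.

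\begin{claim}
$N_e$ is a null set in $\B_e$.
\end{claim}
\begin{proof}
The sets $A_e$, $P$ and $A_e^P$ all lie in $\B_e$, so $N_e$ does too. For almost every $x$ and every $j$ we have $\mu(P_j(x)\mid\C)(x)>0$ and
\[\frac{\mu(P_j(x)\setminus A_e\mid\C)(x)}{\mu(P_j(x)\mid\C)(x)}=\mu\bigl(\Omega\setminus A_e\bigm|\C\vee\sigma(\mathcal P_j)\bigr)(x).\]
By the martingale convergence theorem, the right side tends to $\chi_{\Omega\setminus A_e}(x)$ almost everywhere. So for almost every $x\in A_e$ it is eventually less than $1/m$.
\end{proof}

If $x\in\bigcap_eA_e$ lies in none of the sets $N_e$, then $x\in Z^{P_j(x)}$ for all large $j$. Thus $\bigcap_eA_e$ is covered by the $N_e$ and the countably many $Z^P$, and so it is removable.
\end{proof}

\section{Pseudorandomness and Consistency}\label{sec:pseudo}

Let $F$ be a hypergraph with $\hom(F,\Gamma)>0$, and let $W$ be a set of its vertices. The marginal of $\mu_F$ on $G^W$ has density
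\[\rho(x_W)=\frac{\hom(F[W],\Gamma)}{\hom(F,\Gamma)}\cdot\bigl|\{y\in\Hom(F,\Gamma)\mid y_W=x_W\}\bigr|\]
with respect to $\mu_{F[W]}$. Consider the condition
\begin{equation}\label{eq:ccc}
\int(\rho-1)^2\,d\mu_{F[W]}<\zeta.
\end{equation}

The definition of \emph{$(\zeta,d)$-ccc} in \cite[Section 6]{Towsner} concerns every $F$ with at most $d$ edges and $kd$ vertices, and every two disjoint sets $R,W$ of its vertices. It asks that \eqref{eq:ccc} hold, with $F[R\cup W]$ in place of $F[W]$ and with all homomorphisms required to extend a given $a_R\in\Hom(F[R],\Gamma)$, except for a proportion less than $\zeta$ of the tuples $a_R$. We need only the case $R=\emptyset$. There is then just one tuple $a_R$, so for $\zeta\le1$ the requirement is \eqref{eq:ccc} itself.

\begin{lemma}\label{lem:ccc}
Suppose that $K$ has no isolated vertices, $\hom(K,\Gamma)>0$, $\zeta\le1$ and $d\ge2^km$. If $\Gamma$ is $(\zeta,d)$-ccc, then it is $\sqrt\zeta$-consistent.
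\end{lemma}
\begin{proof}
A pattern has at most $2^km\le d$ edges and at most $2km\le kd$ vertices, so it satisfies \eqref{eq:ccc}. The difference in Definition \ref{def:consistent} is $\int f\cdot(\rho-1)\,d\mu_{F[W]}$, and Cauchy--Schwarz bounds its absolute value by $\sqrt\zeta$.
\end{proof}

The next lemma is needed only for the application to random hypergraphs.

\begin{lemma}\label{lem:random}
Fix $\eta>0$ and $r>2^{k+2}m$. Form $\Gamma$ on $n$ vertices by including each edge independently with probability $p\ge n^{-1/r}$. Then $\Gamma$ is $\eta$-consistent with probability tending to $1$.
\end{lemma}
\begin{proof}
Let $H$ be a fixed hypergraph with $s$ vertices and $t\le2^{k+1}m$ edges. All but $O(n^{s-1})$ maps from its vertices to $G$ are injective, and maps with disjoint images are homomorphisms independently. So $\hom(H,\Gamma)$ has mean $n^sp^t+O(n^{s-1})$ and variance $O(n^{2s-1})$. Since $np^{2t}\to\infty$, we get $\hom(H,\Gamma)/n^sp^t\to1$ in probability.

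Given a pattern $F$ and a set $W$ of its vertices, let $H$ consist of two copies of $F$ identified along $W$. Then
\[\int(\rho-1)^2\,d\mu_{F[W]}=\frac{\hom(H,\Gamma)\hom(F[W],\Gamma)}{\hom(F,\Gamma)^2}-1,\]
which tends to $0$ in probability. There are finitely many pairs $F,W$, and we conclude by Cauchy--Schwarz as before.
\end{proof}

\section{Ultraproducts}\label{sec:ultra}

From now on, $\Gamma_n$ is a $(1/n)$-consistent hypergraph with vertex set $G_n$. Limits are taken along a fixed non-principal ultrafilter, and ``most $n$'' refers to that ultrafilter. In the $n$th term of a sequence, $\mu_F$ is formed using $\Gamma_n$. We recall the construction of Loeb measure \cite{Loeb}.

Let $\Omega$ be the set of sequences $x=(x^n)$ with $x^n\in G_n^V$, two sequences being identified if they agree for most $n$. For $I\subseteq V$ and sets $B_n\subseteq G_n^I$, put
\[[B_n]=\{x\in\Omega\mid x^n_I\in B_n\text{ for most }n\}.\]
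These sets form a Boolean algebra $\B^0_I$, and we let $\B_I$ be the $\sigma$-algebra it generates. Finite Boolean operations are computed termwise, and an inclusion between such sets holds exactly when it holds for most $n$.

The algebra $\B^0_V$ is \emph{countably compact}: if one member is covered by countably many others, then it is covered by finitely many of them. To see this, it is enough to find a point in every term of a decreasing sequence of non-empty sets $[C^1_n]\supseteq[C^2_n]\supseteq\cdots$. Such a point is obtained by choosing $x^n\in C^1_n\cap\dots\cap C^j_n$ with $j\le n$ as large as possible.

It follows that $\mu([B_n])=\lim\mu_K(B_n)$ is countably additive on $\B^0_V$, so it extends to a probability measure $\mu$ on $\B_V$. We use two standard facts about a measure on the $\sigma$-algebra generated by an algebra.
\begin{itemize}
\item A null set in $\B_I$ can be covered by countably many members of $\B^0_I$ with arbitrarily small total measure.
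\item A $\B_I$-measurable function with values in $[-1,1]$ is an $L^1$ limit of $\B^0_I$-simple functions with values in $[-1,1]$.
\end{itemize}

A \emph{test function on $U$} is a uniformly bounded sequence $f$ of functions $f_n:G_n^U\to\mathbb R$. It is \emph{$1$-bounded} if $|f_n|\le1$ for every $n$. A test function on a subset of $U$ is also regarded as one on $U$. For a pattern $F$ on $U$, put
\[\av{f}_F=\lim\int f_n\,d\mu_F.\]
This functional is linear and positive, so it satisfies the Cauchy--Schwarz inequality. Consistency becomes an identity:
\begin{equation}\label{eq:marginal}
\av f_F=\av f_{F[W]}\qquad\text{for every test function $f$ on $W\subseteq U$.}
\end{equation}

A test function $f$ on $I\subseteq V$ defines a function $x\mapsto\lim f_n(x^n_I)$ on $\Omega$, which we also call $f$. Every $\B^0_I$-simple function arises in this way. Rounding the values of the $f_n$ shows that $f$ is a uniform limit of such simple functions. Hence $f$ is $\B_I$-measurable and $\int f\,d\mu=\av f_K$.

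\section{The Limit Measure Has Regularity}\label{sec:deleting}

We first describe the idea when $K$ is the triangle on $\{1,2,3\}$ and $J=\{1,2\}$. We have to control
\[\av{g(x_1,x_2)\,h(x_1,x_3)\,h'(x_2,x_3)}_K.\]
Applying Cauchy--Schwarz in $(x_1,x_3)$ eliminates $h$ and leaves an average over two triangles sharing the edge $\{1,3\}$. No remaining factor sees both $x_1$ and $x_3$, and we will show that the shared edge can therefore be deleted. After averaging out the second copy of $x_2$, we have an expression of the original form, with a new $h$, over a pattern with one edge fewer.

\subsection{Gluing Patterns}

Let $F$ be a pattern on $U$, let $W\subseteq U$, and let $f$ be a test function on $U$. We define a test function $T^W_Ff$ on $W$. Its value at $x_W\in G_n^W$ is the average of $f_n$ over those extensions $x_U$ which send each edge of $F$ \emph{not contained in $W$} onto an edge of $\Gamma_n$. If there are no such extensions, the value is $0$. Thus $T^W_Ff$ does not depend on the edges of $F$ inside $W$, and it is $1$-bounded if $f$ is.

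Call a vertex of $U$ \emph{single} if its twin is not in $U$. Suppose that every vertex of $S=U\setminus W$ is single, and that $F_0,F_1$ are patterns on $U$ with $F_0[W]=F_1[W]$. We glue them along $W$ to obtain a pattern $F_0*_WF_1$ on $U\cup\bar S$. Its edges are those of $F_0$, together with those of $F_1$ after each vertex of $S$ is replaced by its twin. Correspondingly, we put
\[(f\otimes f)(x_W,x_S,x_{\bar S})=f(x_W,x_S)\,f(x_W,x_{\bar S}).\]

\begin{lemma}\label{lem:glue}
With this notation, and for any test function $g$ on $W$,
\begin{align}
\av{gf}_F&=\av{g\cdot T^W_Ff}_{F[W]},\label{eq:condition}\\
\av{f\otimes f}_{F_0*_WF_1}&=\av{T^W_{F_0}f\cdot T^W_{F_1}f}_{F_0[W]}.\label{eq:glue}
\end{align}
\end{lemma}
\begin{proof}
For each $n$, the conditional expectation of $f$ given $x_W$ under $\mu_F$ is $T^W_Ff$. Under $\mu_{F_0*_WF_1}$, the tuples $x_S$ and $x_{\bar S}$ are independent given $x_W$, because no edge meets both $S$ and $\bar S$. So the conditional expectation of $f\otimes f$ is $T^W_{F_0}f\cdot T^W_{F_1}f$. In both cases, take the limit and apply \eqref{eq:marginal}.
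\end{proof}

\subsection{Deleting Edges}

A test function $h$ on $U$ \emph{splits over} $I\subseteq U$ if $h=\prod_{v\in I}h_v$, where each $h_v$ is a test function on $U\setminus\{v\}$. Only the constant $1$ splits over $\emptyset$. If $f$ splits over $I\subseteq W$, then so does $f\otimes f$, with factors $f_v\otimes f_v$.

\begin{lemma}\label{lem:invisible}
Let $F_0,F_1$ be patterns on $U$, and let $I\subseteq U$ be a set of single vertices which is contained in every edge of $F_0\mathbin\triangle F_1$. If $h$ splits over $I$, then $\av h_{F_0}=\av h_{F_1}$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $I=\emptyset$, both sides are $1$. Otherwise pick $v\in I$, put $W=U\setminus\{v\}$, and write $h=h_vf$, where $f$ splits over $I\setminus\{v\}$. The patterns $F_0$ and $F_1$ induce the same pattern $H$ on $W$. Let $t_i=T^W_{F_i}f$.

The four patterns $F_i*_WF_j$ differ only in edges containing $I\setminus\{v\}$. The vertices of $I\setminus\{v\}$ are still single in $U\cup\{\bar v\}$, and $f\otimes f$ splits over this set. By the inductive hypothesis and \eqref{eq:glue}, the four numbers $\av{t_it_j}_H$ are equal, so $\av{(t_0-t_1)^2}_H=0$. Now \eqref{eq:condition} and Cauchy--Schwarz give
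\[\av h_{F_0}-\av h_{F_1}=\av{h_v\cdot(t_0-t_1)}_H=0.\qedhere\]
\end{proof}

Fix a non-empty $J\in\K$ and a $1$-bounded test function $g$ on $J$. For $F\subseteq K$ with vertex set $V$, define
\[c(F)=\sup\Bigl|\Bigl\langle g\prod_{I\in J^-}h_I\Bigr\rangle_F\Bigr|,\]
where each $h_I$ ranges over the $1$-bounded test functions on $I$. Clearly $c(F)\le1$.

\begin{lemma}\label{lem:densify}
If $e\in F$ and $e\ne J$, then $c(F)^2\le c(F-e)$.
\end{lemma}
\begin{proof}
Fix the $h_I$, and let $f=g\prod_{I\in J^-\setminus\{e\}}h_I$. Each factor depends on a set of at most $k$ vertices different from $e$, so it omits some vertex of $e$. Hence $f$ splits over $e$.

If $e\notin J^-$, then $f$ is the whole product, and Lemma \ref{lem:invisible} gives $\av f_F^2=\av f_{F-e}^2\le c(F-e)$.

If $e\in J^-$, then the whole product is $h_ef$. Write $H=F-e$ and $t=T^e_Ff=T^e_Hf$. The patterns $F*_eF$ and $H*_eH$ differ only in the edge $e$, whose vertices are single in their common vertex set, and $f\otimes f$ splits over $e$. Therefore
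\begin{align*}
\av{h_ef}_F^2=\av{h_et}_{F[e]}^2&\le\av{t^2}_{F[e]}&&\text{by \eqref{eq:condition} and Cauchy--Schwarz}\\
&=\av{f\otimes f}_{F*_eF}&&\text{by \eqref{eq:glue}}\\
&=\av{f\otimes f}_{H*_eH}&&\text{by Lemma \ref{lem:invisible}}\\
&=\av{t^2}_{H[e]}=\av{tf}_H&&\text{by \eqref{eq:glue} and \eqref{eq:condition}.}
\end{align*}
Since $t$ is a $1$-bounded test function on $e$, it is a permitted choice of $h_e$. So $\av{tf}_H\le c(H)$.
\end{proof}

\subsection{Regularity and Removal}

\begin{theorem}\label{thm:regular}
The measure $\mu$ has regularity.
\end{theorem}
\begin{proof}
Let $J$ and $g$ be as above. Let $F$ be obtained from $K$ by deleting every edge other than $J$, so that $F$ has no edges if $|J|<k$. At most $m$ applications of Lemma \ref{lem:densify} give $c(K)^{2^m}\le c(F)$.

Under $\mu_F$, the tuple $x_J$ has distribution $\mu_{K[J]}$ and is independent of $x_{V\setminus J}$. Given functions $h_I$, fix $x_{V\setminus J}$, for each $n$, at a value which maximizes the absolute value of the integral of $g\prod_Ih_I$ over $x_J$. Each $h_I$ then becomes a test function on $I\cap J$, a proper subset of $J$. Their product $b$ is $1$-bounded and $\B_{<J}$-measurable. Using \eqref{eq:marginal},
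\[\Bigl|\Bigl\langle g\prod_{I\in J^-}h_I\Bigr\rangle_F\Bigr|\le|\av{gb}_{K[J]}|=\Bigl|\int gb\,d\mu\Bigr|\le\|\E(g\mid\B_{<J})\|_{L^1(\mu)}.\]
So $c(K)^{2^m}\le\|\E(g\mid\B_{<J})\|_{L^1(\mu)}$. In particular, if $B=\bigcap_{I\in J^-}B_I$ with $B_I\in\B^0_I$, then
\[\Bigl|\int_Bg\,d\mu\Bigr|^{2^m}\le\|\E(g\mid\B_{<J})\|_{L^1(\mu)}.\]
Both sides are continuous in $g$ with respect to the $L^1$ norm, so this inequality extends to every $\B_J$-measurable $g$ with values in $[-1,1]$.

Given $P\in\B_J$, take $g=\chi_P-\mu(P\mid\B_{<J})$. The right side is then $0$. The sets $B$ include $\Omega$, are closed under intersection and generate $\B_{J^-}$, so $\E(g\mid\B_{J^-})=0$. Since $\B_{<J}\subseteq\B_{J^-}$, this says that $\mu(P\mid\B_{J^-})=\mu(P\mid\B_{<J})$.
\end{proof}

It remains to return to finite hypergraphs.

\begin{restated}
Let $K$ be a $k$-uniform hypergraph and let $\epsilon>0$. There is an $\eta>0$ with the following property. If $\Gamma$ is $\eta$-consistent and $A\subseteq\Gamma$ satisfies $\hom(K,A)<\eta\hom(K,\Gamma)$, then $\hom(K,A\setminus L)=0$ for some $L\subseteq A$ with $|L|\le\epsilon|\Gamma|$.
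\end{restated}
\begin{proof}
If no $\eta$ works, choose a counterexample $H_n\subseteq\Gamma_n$ for each $\eta=1/n$, and form $(\Omega,\mu)$ as in Section \ref{sec:ultra}. For $e\in K$, let $A_e\in\B^0_e$ be given by the sets of $x_e\in G_n^e$ which enumerate an edge of $H_n$. Then
\[\mu\Bigl(\bigcap_eA_e\Bigr)=\lim\frac{\hom(K,H_n)}{\hom(K,\Gamma_n)}=0.\]
By Theorems \ref{thm:regular} and \ref{thm:null}, there are null sets $N_e\in\B_e$ with $\bigcap_eA_e\subseteq\bigcup_eN_e$.

Put $\theta=\epsilon/(m\,k!)$, and cover each $N_e$ by countably many members of $\B^0_e$ of total measure less than $\theta$. By countable compactness, finitely many of all these sets cover $\bigcap_eA_e$. So there are sets $L_e=[L_{e,n}]\in\B^0_e$ with $\mu(L_e)<\theta$ and $\bigcap_eA_e\subseteq\bigcup_eL_e$. By \eqref{eq:marginal}, $\mu(L_e)=\lim\mu_{K[e]}(L_{e,n})$. Hence, for most $n$:
\begin{itemize}
\item every $x_V\in\Hom(K,H_n)$ has $x_e\in L_{e,n}$ for some $e\in K$, and
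\item each $L_{e,n}$ contains fewer than $\theta\,k!\,|\Gamma_n|$ of the $k!\,|\Gamma_n|$ tuples which enumerate edges of $\Gamma_n$.
\end{itemize}
For such an $n$, let $L$ be the set of edges of $H_n$ enumerated by a tuple in some $L_{e,n}$. Then $|L|\le\epsilon|\Gamma_n|$ and $\hom(K,H_n\setminus L)=0$, so $H_n\subseteq\Gamma_n$ was not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Deleting the isolated vertices of $K$ leaves $|K|$ unchanged and divides all the homomorphism counts in the statement by the same power of $|G|$. So we may assume there are none. Take $\eta\le1$ from Theorem \ref{thm:consistent}, and set $\delta=\eta$ and $\zeta=\eta^2$. The hypothesis on $A$ forces $\hom(K,\Gamma)>0$. By Lemma \ref{lem:ccc}, $\Gamma$ is $\eta$-consistent, and Theorem \ref{thm:consistent} provides $L$.
\end{proof}

\section{Conclusion}

The pseudorandomness of $\Gamma$ entered the proof only through \eqref{eq:marginal}, and the density of $\Gamma$ did not enter at all. It would be interesting to know how far the family of patterns in Definition \ref{def:consistent} can be reduced.

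Like the proof in \cite{Towsner}, ours gives no explicit value for $\delta$ or $\zeta$. The finitary argument of \cite{CFZ} has the advantage here, and it also bounds the complexity of the removed set. Since Lemmas \ref{lem:invisible} and \ref{lem:densify} use only boundedly many applications of Cauchy--Schwarz, a quantitative version of our argument would mainly require a finitary substitute for Theorem \ref{thm:null}. The method of \cite{Lim} is a natural candidate.

\end{document}
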